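\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}

\title{Constant-Factor Approximation and Hardness for\\ Stochastic Minimum Spanning Tree Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Stochastic MST Identification problem, the edges of a graph have independent random weights in $\{0,1\}$. The task is to identify a minimum spanning tree while querying as few weights as possible in expectation. Diwan, Hellerstein, Khanna and Song gave an $O(\log E)$-approximation for the non-adaptive version, and a constant-factor approximation for the adaptive version on simple planar graphs. We give constant-factor approximations for both versions, on all graphs and for all probabilities. The non-adaptive algorithm is randomized. In the adaptive version the factor is $4$ deterministically and $2+\sqrt2$ with randomization, even for matroids, non-uniform query costs and non-binary weights. We also show that both versions are NP-hard and that neither has an approximation scheme unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Finally, we show that the submodular goal value of MST identification can be $E^{\Omega(\log E)}$. This answers the three main open questions of Diwan et al.
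\end{abstract}

\section{Introduction}

Consider a connected graph $G=(V,E)$ in which edge $e$ has weight $1$ with a known probability $p_e\in(0,1)$ and weight $0$ otherwise, independently of the other edges. A query reveals the weight of one edge. We may stop querying once some spanning tree is minimum for every weight assignment that agrees with the answers. The {\em MST-ID problem}, introduced by Diwan, Hellerstein, Khanna and Song~\cite{DHKS}, asks for a strategy with the smallest expected number of queries. An {\em adaptive} strategy is a decision tree. A {\em non-adaptive} strategy is a permutation of $E$, which is followed until we may stop. In each version, an algorithm is compared with the best strategy of the same kind.

For the non-adaptive version, \cite{DHKS} gives an $O(\log E)$-approximation. For the adaptive version it gives an exact algorithm when all $p_e$ are equal, a $2$-approximation when all $p_e$ lie on one side of $1/2$, and a $9$-approximation on simple planar graphs and on loopless graphs of minimum degree $3$. No non-trivial adaptive guarantee was known in general. That paper ends with three main questions:
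\begin{enumerate}
\item Is there an $O(\log E)$-approximation for the adaptive version, and a constant-factor approximation for the non-adaptive version?
\item Is MST-ID NP-hard?
\item Is the submodular goal value of MST-ID polynomial in $|E|$?
\end{enumerate}
We answer all three.

\vspace{2mm}
{\bf\noindent Non-adaptive MST-ID}~~
We give a randomized polynomial-time $O(1)$-approximation for all graphs (Theorem~\ref{thm:na}). We first decide, for each edge, whether it should become a loop or a bridge if it is left unqueried. This leaves two spanning problems of small rank, one in the graphic matroid and one in its dual. We solve them by rounding a fractional solution. Whenever the rounded set is likely to fail, we find a linear inequality that separates the fractional solution from all good query sets. The resulting constant is large, and we have not optimized it.

\vspace{2mm}
{\bf\noindent Adaptive MST-ID}~~
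We give a deterministic $4$-approximation and a randomized $(2+\sqrt2)$-approximation (Theorem~\ref{thm:ad}). They work for every matroid, all positive query costs and all finitely supported weight distributions. The difficulty in the problem comes from ties. We break ties by a rule that depends on the costs and probabilities, and show that verifying the one basis chosen by this rule costs at most $2\OPT$ in expectation. Known algorithms for open uncertainty intervals then apply.

\vspace{2mm}
{\bf\noindent Hardness}~~
Both versions are NP-hard, and for some $\varepsilon>0$ neither has a $(1+\varepsilon)$-approximation unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (Theorems~\ref{thm:hardad} and~\ref{thm:hardna}). Our guarantees are therefore optimal up to the value of the constant. The non-adaptive version is hard even when all $p_e$ are equal. The adaptive version is hard as soon as the $p_e$ take two values.

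\vspace{2mm}
{\bf\noindent Goal values}~~
There are series-parallel graphs with $m$ edges whose submodular goal value is at least $m^{(\log_2 m)/4}$ (Theorem~\ref{thm:goal}). So the $O(\log Q)$ guarantee of the goal value approach is no better than $O(\log^2 E)$ for this problem.

\subsection{Related work}

For adversarial weights in open intervals, Erlebach et al.~\cite{EHKMR} gave a $2$-competitive algorithm for MST identification. Megow, Mei{\ss}ner and Skutella~\cite{MMS} obtained the ratio $1+1/\sqrt2$ with randomization, and extended both bounds to query costs and matroids. Better ratios are known on restricted classes~\cite{GN}. No such guarantee is possible for adversarial binary weights. Diwan et al.~\cite{DHMS} solve the offline verification problem for arbitrary uncertainty sets.

Our tie-breaking rule comes from the theory of Pandora's box with nonobligatory inspection. It is a limiting form of Doval's reservation and backup values~\cite{Doval}, and Lemma~\ref{lem:piv} is the analogue of the surrogate-price lower bound of Scully and Doval~\cite{SD}. Splitting a verification cost into mandatory queries and a remainder is familiar from, e.g., Bampis et al.~\cite{BDELMS}. The new step is Lemma~\ref{lem:ver}, which connects this lower bound to the interval model.

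The non-adaptive algorithm uses three existing tools. The first is the concavity of matroid rank under Poisson sampling, due to Dughmi, Roughgarden and Yan~\cite{DRY}. The second is the spectral rounding theorem of Allen-Zhu et al.~\cite{ALSW}, which Lau and Zhou~\cite{LZ} brought to network design. The third is a variant of Talagrand's inequalities for two-point product spaces~\cite{Tal}. Fixing the large coordinates of a fractional solution and separating on the residual problem follows the use of knapsack-cover inequalities by Carr et al.~\cite{CFLP}.

Our hardness proofs start from tree augmentation, using the construction of Frederickson and J\'aJ\'a~\cite{FJ}, whose gap version is due to Kortsarz, Krauthgamer and Lee~\cite{KKL}. The \#P-hardness result of~\cite{DHKS} concerns the exact optimal cost on instances where an optimal strategy is easy to find. Our goal value bound iterates the kind of argument that Deshpande, Hellerstein and Kletenik~\cite{DHK} used for read-once DNF formulas.

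\section{Preliminaries}

\subsection{Basic definitions and notation}

Let $m=|E|$. We write $\OPT$ for the optimal expected cost in the version under discussion, $\ind_S$ for the indicator vector of a set $S$, and $x(S)$ for $\sum_{e\in S}x_e$. For binary weights, $Z$ is the random set of weight $0$ edges and $\bar Z=E\setminus Z$. We say that $S$ {\em certifies} a realization if the answers on $S$ identify an MST. Supersets of certifying sets are certifying. The proofs of three auxiliary lemmas appear in the Appendix.

\begin{lemma}[{\cite[Lemma 2.2]{DHKS}}]\label{lem:cert}
A set $S$ certifies a realization iff contracting $Z\cap S$ and deleting $\bar Z\cap S$ leaves only loops and bridges.
\end{lemma}

\subsection{Matroids}

A matroid $M$ on $E$ has rank function $r$ and closure $\cl$. Its dual $M^*$ has rank function $r^*$ and closure $\cl^*$. We use the following standard facts~\cite{Oxley}. An element $e\notin W$ lies in $\cl(W)$ iff some circuit $C$ satisfies $e\in C\subseteq W+e$. A circuit and a cocircuit never share exactly one element. A basis $B$ has minimum weight iff every $f\notin B$ is a heaviest element of its fundamental circuit $C(B,f)$. A binary matroid of rank $d$ has at most $2^d-1$ cocircuits.

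For the graphic matroid of $G$, an edge $e\notin S$ is a loop of the minor in Lemma~\ref{lem:cert} iff $e\in\cl(Z\cap S)$. It is a bridge iff $e\in\cl^*(\bar Z\cap S)$.

\section{Adaptive MST identification}

In this section $M$ is any matroid, given by an independence oracle, and querying $e$ costs $c_e>0$. The weights $w_e$ are independent and have explicitly given finite supports. Let $L_e$ and $U_e$ be the least and greatest possible values of $w_e$. Call $e$ {\em uncertain} if $L_e<U_e$. Other elements need no query. A strategy must output a basis that is minimum for all possible weights consistent with its answers.

\begin{theorem}\label{thm:ad}
This problem has a deterministic polynomial-time $4$-approximation algorithm and a randomized polynomial-time $(2+\sqrt2)$-approximation algorithm.
\end{theorem}

We reduce to the {\em interval model}, in which each weight is either known or is an arbitrary point of a given open interval. A query set is {\em feasible} if, given its answers, some basis is minimum for all weights in the remaining intervals.

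\begin{theorem}[\cite{MMS}]\label{thm:mms}
In the interval model, for any matroid and any positive query costs, there is a deterministic polynomial-time algorithm that queries a feasible set of cost at most twice the minimum, for every choice of weights. There is also a randomized one whose expected cost is at most $1+1/\sqrt2$ times the minimum.
\end{theorem}

\subsection{Breaking ties}

For an uncertain element $e$, define
\[
u_e(L_e)=\frac{c_e}{\Pr[w_e=L_e]},\qquad u_e(U_e)=-\frac{c_e}{\Pr[w_e=U_e]}.
\]
In all other cases let $u_e(v)=0$. Sort the pairs $(e,v)$, where $v$ is a possible value of $w_e$, lexicographically by $(v,u_e(v))$, breaking remaining ties arbitrarily. Let $\kappa_e(v)\in\mathbb N$ be the position of $(e,v)$ in this order. For a realization $w$, let $B^*(w)$ be the unique minimum basis for the weights $\kappa_e(w_e)$. The greedy algorithm depends only on the order of the weights. Hence $B^*(w)$ minimizes $w(B)$, and subject to this it minimizes $u(B):=\sum_{e\in B}u_e(w_e)$.

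\vspace{2mm}
{\bf\noindent Adaptive ALG}
\begin{enumerate}
\item Give each uncertain $e$ the interval $(\kappa_e(L_e)-\frac13,\ \kappa_e(U_e)+\frac13)$. Give every other $e$ the known weight $\kappa_e(w_e)$.
\item Run an algorithm from Theorem~\ref{thm:mms}. When it queries $e$, query $w_e$ and answer $\kappa_e(w_e)$. Output the basis that it identifies.
\end{enumerate}

The output equals $B^*(w')$ for every realization $w'$ consistent with the answers, so this is a valid strategy.

\subsection{Analysis}

Let $w^{e\downarrow}$ and $w^{e\uparrow}$ be obtained from $w$ by setting $w_e$ to $L_e$ and to $U_e$, respectively. Raising the weight of $e$ cannot bring $e$ into $B^*$. Call $e$ {\em pivotal} if $e\in B^*(w^{e\downarrow})\setminus B^*(w^{e\uparrow})$, and let $P(w)$ be the set of pivotal elements. If $e$ is not pivotal, then changing $w_e$ alone does not change whether $e\in B^*$, and so it does not change $B^*$ at all.

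\begin{lemma}\label{lem:piv}
$\Ex[c(P(w))]\le\OPT$.
\end{lemma}
\begin{proof}
For any map $w\mapsto B(w)$ into the bases of $M$, independence and the definition of $u$ give
\begin{equation}\label{eq:amort}
\Ex[u(B(w))]=\sum_e c_e\,\Ex\Big[\ind[e\in B(w^{e\downarrow})]-\ind[e\in B(w^{e\uparrow})]\Big].
\end{equation}
For $B=B^*$ the right side is $\Ex[c(P(w))]$. Now let $B(w)$ be the output of an optimal strategy. If the strategy does not query $e$ on $w$, then $B(w^{e\downarrow})=B(w^{e\uparrow})$. So the right side of~\eqref{eq:amort} is at most $\OPT$. Finally, $B(w)$ is a minimum-weight basis, so $u(B^*(w))\le u(B(w))$.
\end{proof}

\begin{lemma}\label{lem:ver}
Fix $w$, and let $Q$ be the set queried on $w$ by any valid strategy. Then $P(w)\cup Q$ is feasible in the interval instance.
\end{lemma}
\begin{proof}
Write $B^*=B^*(w)$. Call an element {\em open} if it is uncertain and lies outside $P(w)\cup Q$. Take $f\notin B^*$ and $e\in C(B^*,f)-f$. It suffices to show that $e$ precedes $f$ in the $\kappa$-order when $e$, if open, is raised to $U_e$ and $f$, if open, is lowered to $L_f$. The margins of $\frac13$ do not matter, because the positions are distinct integers.

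If at most one of $e,f$ is open, this holds because moving one non-pivotal element does not change $B^*$. So let both be open, and suppose that $\kappa_f(L_f)<\kappa_e(U_e)$. Since $u_f(L_f)>0>u_e(U_e)$, this forces $L_f<U_e$.

Let $\mu(s,t)$ be the minimum weight of a basis after $w_e$ is replaced by $s$ and $w_f$ by $t$. As $e,f\notin Q$, a single basis is minimum for all possible $s$ and $t$. So $\mu$ is affine, and
\[
\mu(U_e,L_f)=\mu(U_e,w_f)+\mu(w_e,L_f)-\mu(w_e,w_f).
\]
Neither $e$ nor $f$ is pivotal, so $B^*$ is minimum at the three points on the right. Thus $\mu(U_e,L_f)=w(B^*)-w_e+U_e$. But at the point $(U_e,L_f)$ the basis $B^*-e+f$ has the smaller weight $w(B^*)-w_e+L_f$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ad}]
Apply Lemma~\ref{lem:ver} to an optimal strategy. Together with Lemma~\ref{lem:piv}, it shows that the cheapest feasible set has expected cost at most $2\OPT$. Now apply Theorem~\ref{thm:mms} to each realization.
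\end{proof}

\section{Hardness}

From now on, $M$ is the graphic matroid of $G$, weights are binary, and queries have unit cost.

In the tree augmentation problem we are given a tree $T$ with $n$ edges and a set $\Lambda$ of additional edges, called {\em links}. A link {\em covers} the edges on the tree path between its endpoints. Let $\Lambda(d)$ be the set of links that cover the tree edge $d$, and let $\tau\le n$ be the least number of links that cover all of $T$. For any set $S$, define
\[
\xi(S)=|S\cap\Lambda|+|\{d: S\cap\Lambda(d)=\emptyset\}|.
\]
Adding one link for each uncovered edge shows that $\xi(S)\ge\tau$.

\begin{lemma}[cf.~\cite{FJ,KKL}]\label{lem:tap}
There are constants $\gamma>0$ and $\Delta\in\mathbb N$ such that, given $T$, $\Lambda$ and $\tau_0$, it is NP-hard to distinguish $\tau\le\tau_0$ from $\tau\ge\tau_0+\gamma n$. This holds when $T\cup\Lambda$ is simple, $|\Lambda|\le2n$, every link covers at most three edges, and $1\le|\Lambda(d)|\le\Delta$ for all $d$.
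\end{lemma}

\subsection{The adaptive version}

\begin{theorem}\label{thm:hardad}
Adaptive MST-ID is NP-hard, even on simple graphs where the $p_e$ take two values. For some $\varepsilon>0$, it is NP-hard to approximate $\OPT$ within a factor $1+\varepsilon$ on such instances. Hence there is no polynomial-time $(1+\varepsilon)$-approximation algorithm unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{theorem}
\begin{proof}
Let $p\le1/2$ be the reciprocal of an integer, and let $k=p^{-\Delta}$. Form $G$ from $T\cup\Lambda$ by replacing each tree edge with a path of $k$ edges. Then $G$ has rank $kn$ and $m\le(k+2)n$ edges. Links have weight $1$ with probability $p$, and path edges have weight $1$ with probability $m^{-4}$.

We condition on all path edges having weight $0$. This changes the expected cost of any strategy by at most $m^{-2}$. Let $a$ be the number of tree edges $d$ with $\Lambda(d)\subseteq\bar Z$, and put $K=kn-k\,\Ex[a]$, which is easy to compute. Let $Q$ be the set that a strategy queries. The decision to query an edge does not depend on the weight of that edge, so $\Ex|Q\cap\bar Z|=p\,\Ex|Q\cap\Lambda|$.

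\smallskip
{\bf\noindent Lower bound.}
By Lemma~\ref{lem:cert}, the rank $kn-r(Q\cap Z)$ of the final minor equals its number of bridges. Each such bridge lies on the path of a tree edge $d$ with $\Lambda(d)\subseteq Q\cap\bar Z$. Call $d$ {\em missed} if $\Lambda(d)\subseteq\bar Z$ and $Q\cap\Lambda(d)=\emptyset$. Then
\[
|Q|\ \ge\ kn-ka+k\,|\{d:d\text{ is missed}\}|+|Q\cap\bar Z|.
\]
The event $Q\cap\Lambda(d)=\emptyset$ is independent of the weights on $\Lambda(d)$. So $d$ is missed with probability at least $p^\Delta\Pr[Q\cap\Lambda(d)=\emptyset]$. Since $kp^\Delta=1\ge p$, every strategy satisfies
\begin{equation}\label{eq:lb}
\Ex|Q|\ \ge\ K+p\,\Ex[\xi(Q)]\ \ge\ K+p\tau .
\end{equation}

{\bf\noindent Upper bound.}
Fix an optimal cover and assign to each $d$ a link of the cover in $\Lambda(d)$. Process the edges in the following order, skipping any edge that is a loop or a bridge of the current minor:
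\begin{enumerate}
\item the links of the cover;
\item the links in $\Lambda(d)$, for each $d$ whose assigned link was found to have weight $1$;
\item the path edges;
\item the remaining links.
\end{enumerate}
Under our conditioning no path edge is deleted. So after Step~3 every unqueried link is a loop, and Step~4 makes no query. At most $\tau+\Delta pn$ links are queried in expectation.

If $\Lambda(d)\subseteq\bar Z$, then no link of $\Lambda(d)$ becomes a loop in Steps~1 and~2. All of them are therefore queried, and the $k$ path edges of $d$ become bridges. These $ka$ bridges form a forest together with $Q\cap Z$, so $|Q\cap Z|\le kn-ka$. Hence
\begin{equation}\label{eq:ub}
\Ex|Q|\ \le\ K+p\tau+\Delta p^2n .
\end{equation}

{\bf\noindent Conclusion.}
Take a constant $p\le\gamma/(2\Delta)$. By~\eqref{eq:lb} and~\eqref{eq:ub}, the two cases of Lemma~\ref{lem:tap} are separated by a gap of $p\gamma n/2-2m^{-2}$ in $\OPT$, while $\OPT\le(k+2)n$. This proves that $\OPT$ is hard to approximate. The expected cost of a polynomial-time strategy can be estimated by simulation, which gives the last claim.

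For exact hardness take $p=1/(8\Delta n)$. Then $k$ is polynomial in $n$, and $p\ge1/m$. By~\eqref{eq:lb} and~\eqref{eq:ub}, an optimal strategy has $\Ex[\xi(Q)-\tau]\le\frac18+\frac2m\le\frac14$. With probability at least $\frac34$, all links have weight $0$. Since $\xi(Q)-\tau$ is a non-negative integer, it vanishes on this realization. So running an optimal strategy on the all-zero realization computes $\tau$.
\end{proof}

\subsection{The non-adaptive version}

Let $F(S)$ be the probability that $S$ does not certify the realization. A permutation with prefixes $S_0=\emptyset,S_1,\dots,S_m$ has expected cost $\sum_{t<m}F(S_t)$.

\begin{theorem}\label{thm:hardna}
For some $\varepsilon>0$, it is NP-hard to find a $(1+\varepsilon)$-approximate permutation for non-adaptive MST-ID, even when all $p_e$ are equal.
\end{theorem}
\begin{proof}
Form $G$ from $T\cup\Lambda$ by subdividing each tree edge $d$ once and replacing each half with three parallel edges. Call these six edges the {\em gadget} of $d$. Then $m\le8n$. Let every $p_e$ equal $p=1/\lceil n^{2/3}\rceil$.

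First query one copy of each half and the links of an optimal cover. Each of these links closes a cycle of at most seven queried edges. Unless one of these cycles has two edges of weight $1$, the queried weight $0$ edges connect $G$. The exception has probability at most $21np^2$, so
\[
\OPT\le2n+\tau+21mnp^2=2n+\tau+o(n).
\]

Now consider any $S\subseteq E$. Call $d$ {\em exposed} if $S$ has at most one edge in the gadget of $d$, or if it has exactly two and $S\cap\Lambda(d)=\emptyset$. Let $z(S)$ be the number of exposed edges, and let $h(S)$ be the number of gadgets with at least three edges in $S$. Then $|S|\ge|S\cap\Lambda|+2n+h(S)-2z(S)$ and $\xi(S)\le|S\cap\Lambda|+h(S)+z(S)$. Therefore
\[
|S|\ \ge\ 2n+\xi(S)-3z(S).
\]

If $d$ is exposed, then some cut of $G$ contains two parallel unqueried edges and at most one edge of $S$, and that edge lies in the gadget of $d$. In the first case this is the cut around the middle vertex. In the second it consists of $\Lambda(d)$ and a half with at most one queried copy. With probability at least $p$, this cut contains no edge of $Z\cap S$. The two parallel edges are then neither loops nor bridges. These events are independent for different $d$, so $F(S)\ge1-(1-p)^{z(S)}$.

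Given a permutation, let $S$ be its shortest prefix with $z(S)\le n^{5/6}$. Every shorter prefix has $F=1-o(1)$, so the permutation costs at least $2n+\xi(S)-o(n)$. If the permutation is $(1+\varepsilon)$-approximate, then $\tau\le\xi(S)\le\tau+3\varepsilon n+o(n)$. For $\varepsilon=\gamma/4$ this decides the problem of Lemma~\ref{lem:tap}.
\end{proof}

\section{Non-adaptive MST identification}

\subsection{An $O(1)$ approximation algorithm for general graphs}

\begin{theorem}\label{thm:na}
There is a randomized polynomial-time algorithm for non-adaptive MST-ID that, with probability at least $1-m^{-2}$, outputs a permutation of expected cost $O(\OPT)$.
\end{theorem}

We assume that $G$ has an edge that is neither a loop nor a bridge, so that $F(\emptyset)=1$ and $\OPT\ge1$. Every permutation costs at most $m$, so the guarantee also holds in expectation. Let $F_b=\min_{|S|\le b}F(S)$. The main work is the following budgeted statement.

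\begin{theorem}\label{thm:budget}
Let $C=458$. Given an integer $1\le b\le m$, one can find in randomized polynomial time a set $S$ with $|S|\le Cb$ such that $F(S)\le32F_b+1/m$ with probability at least $1-m^{-3}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:na}]
Let $J=\lceil\log_2m\rceil$. For $0\le j<J$, let $S^j$ be the set found for $b=2^j$, and let $S^J=E$. List $S^0$, then the new edges of $S^1$, and so on. An edge that first appears in $S^j$, for $j\ge1$, is queried only if $S^{j-1}$ fails to certify. If all calls succeed, the expected cost is at most
\[
C+\sum_{j=1}^JC2^j\big(32F_{2^{j-1}}+1/m\big)\ \le\ 5C+64C\sum_{j<J}2^jF_{2^j}.
\]
Since $F_t$ is non-increasing in $t$, we have $\OPT\ge\sum_{t\ge0}F_t\ge1+\frac12\sum_{j<J}2^jF_{2^j}$. So the cost is at most $128C\cdot\OPT$.
\end{proof}

\subsection{Committing to loops and bridges}

Choose a partition $E=X\sqcup Y$ that minimizes $\rho:=r(X)+r^*(Y)$. This quantity equals $2r(X)-|X|+m-r(E)$, so the partition can be found by submodular function minimization. Say that $S$ {\em settles} a realization if
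\[
X\setminus S\subseteq\cl(Z\cap S)\qquad\text{and}\qquad Y\setminus S\subseteq\cl^*(\bar Z\cap S).
\]
Let $\hat F(S)$ be the probability that $S$ does not settle the realization. By Lemma~\ref{lem:cert}, $F(S)\le\hat F(S)$.

\begin{lemma}\label{lem:commit}
If $F_b<1$, then $\rho\le2b$, and some set $S^+$ with $|S^+|\le3b$ has $\hat F(S^+)\le F_b$.
\end{lemma}
\begin{proof}
Let $S$ attain $F_b$. It certifies at least one realization, so $E=\cl(S)\cup\cl^*(S)$. The partition whose first part is $\cl(S)$ then shows that $\rho\le r(S)+r^*(S)\le2b$.

The set $\cl^*(S)\setminus S$ consists of the coloops of $M\setminus S$, so it is independent and has at most $r(X)$ elements in $X$. Dually, $\cl(S)\setminus S$ has at most $r^*(Y)$ elements in $Y$. Therefore
\[
S^+=S\cup(X\cap\cl^*(S))\cup(Y\cap\cl(S))
\]
has at most $b+\rho\le3b$ elements. Suppose $S$ certifies a realization. An edge of $X\setminus S^+$ is not in $\cl^*(S)$, so it cannot be a bridge of the resulting minor and must be a loop. Dually, every edge of $Y\setminus S^+$ is a bridge. So $S^+$ settles the realization.
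\end{proof}

The definition of settling is unchanged when $(M,X,Z,p_e)$ is exchanged with $(M^*,Y,\bar Z,1-p_e)$. We describe each construction for the $X$ side, and the $Y$ side is obtained by this exchange. We use only two properties, both shared by $M$ and $M^*$:
\begin{itemize}
\item The matroid is binary.
\item It is represented by real vectors $v_e$ such that every cocircuit $D$ has a vector $a_D$ with $\langle a_D,v_e\rangle^2=\ind[e\in D]$ for all $e$.
\end{itemize}
For $M$, take the columns of the signed incidence matrix, whose row space contains the signed cuts. For $M^*$, take the columns of a matrix whose rows form a basis of the circulations. Its row space contains the signed cycles.

\subsection{Three tools}

For a non-negative vector $y$, let $R(y)$ be the random set that contains each $e$ independently with probability $1-\exp(-y_e)$.

\begin{lemma}[cf.~\cite{DRY}]\label{lem:concave}
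For every matroid, the function $y\mapsto\Ex[r(R(y))]$ is concave on the non-negative orthant. Its partial derivative in $y_e$ is $\Pr[e\notin\cl(R(y))]$.
\end{lemma}

\begin{lemma}[cf.~\cite{Tal}]\label{lem:sprinkle}
Let $\cA$ be a non-empty family of sets that is closed under taking supersets. Let $d(W)$ be the least number of elements that must be added to $W$ to obtain a member of $\cA$. Then
\[
\Ex\big[2^{d(R(2y))}\big]\ \le\ \frac1{\Pr[R(y)\in\cA]}.
\]
\end{lemma}

\begin{theorem}[{\cite[Section 2, with $\varepsilon=1/6$]{ALSW}}]\label{thm:spectral}
Let $v_1,\dots,v_N$ span a space of dimension at most $d$. Let $z\in[0,1]^N$, and let $k$ be an integer with $k\ge\max\{\sum_iz_i,\,180d\}$. One can find in polynomial time a set $S$ with $|S|\le k$ and
\[
\sum_{i\in S}v_iv_i^{\top}\ \succeq\ \frac12\sum_iz_iv_iv_i^{\top}.
\]
\end{theorem}

When $k\ge N$, one simply takes every index.

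\subsection{Rounding a fractional solution}

Fix $x\in[0,1]^E$, and define
\[
A=\{e:x_e\ge1/32\},\qquad X'=X\setminus A,\qquad Y'=Y\setminus A.
\]
For $e\in X'$ let $\lambda_e=\ln(1/p_e)$ and $y_e=6\lambda_ex_e$. For $S\subseteq X'$, the set $Z\cap S$ is distributed as $R(\lambda\ind_S)$, where products of vectors are taken coordinatewise.

Let $M'$ be the restriction of $M/(Z\cap A)$ to $X'$, with rank function $r'$ and closure $\cl'$. Let $\varphi$ be the probability that $R(y)$ does not span $M'$. Both $M'$ and $\varphi$ are functions of the weights on $A$.

\begin{lemma}\label{lem:round}
One can compute from $x$ a set $S_X\subseteq X'$ with $|S_X|\le32x(X')+180r(X)+1$ such that, for all weights on $A$, the set $Z\cap S_X$ fails to span $M'$ with probability at most $2\varphi$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:spectral} to the vectors $\sqrt{\lambda_e}\,v_e$ for $e\in X'$, with $z_e=32x_e$. Every cocircuit of $M'$ has the form $D\cap X'$ for a cocircuit $D$ of $M$. Evaluating the matrix inequality at $a_D$ shows that every cocircuit $D'$ of $M'$ satisfies
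\[
\lambda(S_X\cap D')\ \ge\ 16\sum_{e\in D'}\lambda_ex_e\ \ge\ 2y(D').
\]
The slack in the last step allows rational approximations of $\sqrt{\lambda_e}$ to be used.

A set fails to span iff it misses a cocircuit. So the failure probability is at most $\sum_{D'}\exp(-2y(D'))$, which is the expected number of cocircuits disjoint from $R(2y)$. These are the cocircuits of the binary matroid $M'/R(2y)$, whose rank is $r'(X')-r'(R(2y))$. This rank is the quantity $d(R(2y))$ of Lemma~\ref{lem:sprinkle} when $\cA$ is the family of spanning sets. The expected number is therefore at most $\frac1{1-\varphi}-1$. Finally, $\min\{1,\frac{\varphi}{1-\varphi}\}\le2\varphi$.
\end{proof}

Define $S_Y$ in the same way on the $Y$ side, and let $S(x)=A\cup S_X\cup S_Y$. Since $|A|\le32x(A)$,
\begin{equation}\label{eq:size}
|S(x)|\ \le\ 32x(E)+180\rho+2 .
\end{equation}
If $Z\cap S_X$ spans $M'$, then $X'\subseteq\cl(Z\cap S(x))$. Writing $\varphi^*$ for the analogue of $\varphi$ on the $Y$ side, we get
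\begin{equation}\label{eq:fail}
\hat F(S(x))\ \le\ 2\,\Ex[\varphi]+2\,\Ex[\varphi^*].
\end{equation}

\subsection{Valid inequalities}

\begin{lemma}\label{lem:cut}
For every $x\in[0,1]^E$ there is an affine function $\ell_x$ on $\mathbb R^E$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $\ell_x(\ind_S)\le4\hat F(S)$ for every $S\subseteq E$.
\item[\rm(ii)] $\hat F(S(x))\le8\,\ell_x(x)$.
\item[\rm(iii)] The coefficients of $\ell_x$ are bounded by a polynomial in the input length. They can be estimated in randomized polynomial time, to any inverse polynomial additive error and with any inverse polynomial failure probability.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct an affine function $\ell^X$ such that $\ell^X(\ind_S)\le2\hat F(S)$ for all $S$, and $\ell^X(x)\ge\frac14\Ex[\varphi]$. Adding its counterpart on the $Y$ side gives (i), and gives (ii) by~\eqref{eq:fail}.

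\smallskip
{\bf\noindent Step 1: Spanning within $X'$.}
Fix the weights on $A$ and an ordering of $X'$. For $e\in X'$, let $\pi_e=\Pr[e\notin\cl'(R(y))]$. Let $\sigma_e$ be the probability that $e$ is the first element of $X'$ outside $\cl'(R(y))$, so that $\sum_e\sigma_e=\varphi$. Put $\omega_e=y_e\pi_e+\sigma_e$ and $\Omega=\sum_e\omega_e\ge\varphi$, and define
\[
H(z)=\sum_{e\in X'}\omega_e(1-z_e)-2\sum_{e\in X'}\lambda_e\pi_ez_e .
\]
For $S\subseteq E$, write $S'=S\cap X'$ and $U=X'\setminus S$. Let $s$ be the probability that $U\subseteq\cl'(Z\cap S')$, given the weights on $A$. We claim that
\begin{equation}\label{eq:key}
H(\ind_S)\ \le\ \log_2(1/s).
\end{equation}

We may assume $s>0$. Let $y'=(y+2\lambda)\ind_{S'}$. We can sample $R(y')$ as $(R(y)\cap S')\cup R'$, where $R'=R(2\lambda\ind_{S'})$ is independent of $R(y)$. Apply Lemma~\ref{lem:sprinkle} to the family of subsets of $S'$ whose closure contains $U$. By Jensen's inequality, the expected number of elements that must be added to $R'$ in order to span $U$ is at most $\log_2(1/s)$. After they are added, the closure of the sample contains $R(y)\cup U$. Hence
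\[
\Ex[r'(R(y'))]+\log_2(1/s)\ \ge\ \Ex[r'(R(y)\cup U)]\ \ge\ \Ex[r'(R(y))]+\sum_{e\in U}\sigma_e .
\]
On the other hand, Lemma~\ref{lem:concave} gives
\[
\Ex[r'(R(y'))]\ \le\ \Ex[r'(R(y))]+2\sum_{e\in S'}\lambda_e\pi_e-\sum_{e\in U}y_e\pi_e .
\]
These two inequalities imply~\eqref{eq:key}.

Let $\tilde H=H/\max\{1,\Omega\}$. Using~\eqref{eq:key} and $H(\ind_S)\le\Omega$, we obtain
\begin{equation}\label{eq:HS}
\tilde H(\ind_S)\ \le\ \min\{1,\log_2(1/s)\}\ \le\ 2(1-s).
\end{equation}
For $e\in X'$ we have $x_e<1/32$ and $2\lambda_e\pi_ex_e\le\omega_e/3$. So $H(x)\ge\Omega/2$, and
\begin{equation}\label{eq:Hx}
\tilde H(x)\ \ge\ \tfrac12\min\{1,\Omega\}\ \ge\ \varphi/2 .
\end{equation}

{\bf\noindent Step 2: Help from $Y'$.}
A good query set might span $X'$ with the help of edges in $Y'$, which Step~1 ignores. Call a realization {\em mixed} if there are $e\in Y'$, $f\in X'$ and a circuit $C_0$ of $M$ with $\{e,f\}\subseteq C_0\subseteq Z+f$. For each mixed realization fix the lexicographically first such pair $(e,f)$, and define the linear function
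\[
\psi(z)=\Ex\big[\ind[\text{mixed}]\,(z_e+z_f)\big].
\]

Suppose $S$ settles a mixed realization. We show that $S$ contains $e$ or $f$. If $e\notin S$, then there is a cocircuit $D$ with $e\in D\subseteq(\bar Z\cap S)+e$. It meets $C_0$ in a second element. That element lies in $\bar Z\cap S$, so it can only be $f$.

Now suppose $S$ settles a realization that is not mixed. Each $f\in U$ lies on a circuit contained in $(Z\cap S)+f$, and this circuit avoids $Y'$. So $U\subseteq\cl'(Z\cap S')$.

These two observations give
\begin{equation}\label{eq:mixed}
\Pr[\text{mixed}]\le\hat F(S)+\psi(\ind_S),\qquad \Ex[1-s]\le\hat F(S)+\psi(\ind_S).
\end{equation}

{\bf\noindent Step 3: Combining the two.}
Define
\[
\ell^X(z)=\tfrac12\Ex[\tilde H(z)]+\Pr[\text{mixed}]-2\psi(z).
\]
By~\eqref{eq:HS} and~\eqref{eq:mixed}, $\ell^X(\ind_S)\le2\hat F(S)$. Also $\psi(x)\le\frac1{16}\Pr[\text{mixed}]$, so~\eqref{eq:Hx} gives $\ell^X(x)\ge\frac14\Ex[\varphi]$.

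It remains to check (iii). The $\lambda_e$ are at most polynomial in the input length, and the coefficients of $\tilde H$ have absolute value at most $1+2\max_e\lambda_e$. These coefficients are Lipschitz functions of $(\pi,\sigma)$, with a polynomial Lipschitz constant. For given weights on $A$, we estimate $\pi$ and $\sigma$ by sampling $R(y)$. The outer expectations are estimated by sampling realizations. A realization is mixed iff some $e\in Y'\cap Z$ and $f\in X'$ lie in the same connected component of the restriction of $M$ to $Z+f$, and this can be tested in polynomial time. By Hoeffding's inequality, polynomially many samples suffice.
\end{proof}

\subsection{The budgeted algorithm}

Let $\mathcal P=\{x\in[0,1]^E:x(E)\le3b\}$ and $\delta=1/(24m)$. Let $\Gamma$ be a polynomial bound on the Euclidean norms of the gradients of the estimates in Lemma~\ref{lem:cut}. Put $N=\lceil m\Gamma^2/\delta^2\rceil$ and $\eta=\sqrt{m/N}/\Gamma$.

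\vspace{2mm}
{\bf\noindent Budget ALG}
\begin{enumerate}
\item If $\rho>2b$, output $\emptyset$. Otherwise set $x^1=0$.
\item For $t=1,\dots,N$, compute an affine estimate $\hat\ell_t$ of $\ell_{x^t}$ with error at most $\delta$ on $[0,1]^E$. Let $x^{t+1}$ be the Euclidean projection of $x^t-\eta\nabla\hat\ell_t$ onto $\mathcal P$.
\item Output $S(x^t)$ for an index $t$ that minimizes $\hat\ell_t(x^t)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
By~\eqref{eq:size}, the output has at most $96b+360b+2\le458b$ edges. If $F_b=1$, there is nothing more to prove. Otherwise Lemma~\ref{lem:commit} shows that $\rho\le2b$, and provides $S^+$ with $\ind_{S^+}\in\mathcal P$ and $\hat F(S^+)\le F_b$.

We take enough samples that all $N$ estimates are accurate with probability at least $1-m^{-3}$. Step~2 is online gradient descent on a convex set of diameter at most $\sqrt m$. For any sequence of affine functions with gradient norms at most $\Gamma$, its average regret is at most $\Gamma\sqrt{m/N}\le\delta$~\cite{Zink}. So, by Lemma~\ref{lem:cut}(i),
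\[
\min_t\hat\ell_t(x^t)\ \le\ \frac1N\sum_t\hat\ell_t(\ind_{S^+})+\delta\ \le\ 4F_b+2\delta .
\]
By Lemma~\ref{lem:cut}(ii), the output $S$ satisfies $F(S)\le\hat F(S)\le8(4F_b+3\delta)=32F_b+1/m$.
\end{proof}

\section{Submodular goal values for the adaptive case}\label{sec:goal}

A {\em goal function} for $G$ is a function $g:\{0,1,*\}^E\to\{0,\dots,Q\}$ on partial realizations with three properties. First, it is monotone and $g(*,\dots,*)=0$. Second, it is submodular: the gain from assigning a given value to a given edge does not increase when other edges are assigned first. Third, $g(\beta)=Q$ iff $\beta$ identifies an MST. The least possible $Q$ is the {\em goal value} $Q_{ID}(G)$~\cite{DHKS}.

\begin{theorem}\label{thm:goal}
For every $k\ge1$ there is a series-parallel graph with $m=4^k$ edges and goal value at least $2^{k^2}=m^{(\log_2m)/4}$.
\end{theorem}
\begin{proof}
Let $L=2^k$. A {\em bundle} is a set of $L$ parallel edges. A {\em chain} is a path of $L$ edges whose inner vertices have degree $2$. We build graphs $G_j$ whose edges are partitioned into $2^j$ bundles and chains. The graph $G_0$ is a single bundle, so $Q_{ID}(G_0)\ge1$. To form $G_{j+1}$ from $G_j$, add a new chain in parallel with each old bundle, and insert a new bundle in series at one end of each old chain. Then $G_k$ is series-parallel and has $4^k$ edges. It suffices to prove that $Q_{ID}(G_{j+1})\ge L\cdot Q_{ID}(G_j)$.

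Let $g$ be a goal function for $G_{j+1}$ with goal value $Q$. Number the edges of each new bundle and each new chain from $1$ to $L$. Let $\beta$ assign $0$ to all edges of new chains and $1$ to all edges of new bundles. This turns the old bundles into loops and the old chains into bridges, so $g(\beta)=Q$.

Let $\beta^{-i}$ be $\beta$ with the edges numbered $i$ left unassigned. Build up $\beta$ in $L$ rounds, assigning the edges numbered $i$ in round $i$. By submodularity, round $i$ gains at least $g(\beta)-g(\beta^{-i})$. Hence
\[
Q\ \ge\ \sum_{i=1}^L\big(Q-g(\beta^{-i})\big).
\]

Let $\beta^i$ extend $\beta^{-i}$ by giving the edges numbered $i$ the values opposite to those in $\beta$. Under $\beta^i$, every new chain is broken and every new bundle is contracted, so the resulting minor is $G_j$. By Lemma~\ref{lem:cert}, restricting $g-g(\beta^i)$ to the extensions of $\beta^i$ gives a goal function for $G_j$. Therefore
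\[
Q-g(\beta^{-i})\ \ge\ Q-g(\beta^i)\ \ge\ Q_{ID}(G_j).
\]
Summing over $i$ completes the proof.
\end{proof}

\section{Open problems}

We have not determined the best constant for either version. In particular, we do not know whether the adaptive version has a $2$-approximation. Our non-adaptive algorithm is randomized, and it uses unit costs in Lemmas~\ref{lem:commit} and~\ref{lem:round}. For non-uniform costs, the $O(\log E)$ bound of~\cite{DHKS} remains the best that we know. Non-adaptive identification with non-binary weights is also open. Finally, the largest goal value of a graph with $m$ edges lies between $m^{\Omega(\log m)}$ and $2^m$, and we do not know its order of growth.

\appendix

\section{Deferred proof for hardness}

\begin{proof}[Proof of Lemma~\ref{lem:tap}]
Petrank~\cite{Pet} showed that the following problem is NP-hard for some constants $\delta_0>0$ and $\Delta_0$. We are given disjoint sets $V_1,V_2,V_3$ of size $q$, and $t$ triples in $V_1\times V_2\times V_3$, with each element in at most $\Delta_0$ triples. We must distinguish instances with a perfect matching from instances in which every matching has at most $(1-\delta_0)q$ triples. We may assume that every element lies in some triple.

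The tree $T$ has a root whose children are the elements of $V_1\cup V_2\cup V_3$. For each triple $\theta=(v_1,v_2,v_3)$, give $v_1$ two children $a_\theta$ and $b_\theta$, and create the links $v_2a_\theta$, $a_\theta b_\theta$ and $b_\theta v_3$. Then $n=3q+2t\le(3+2\Delta_0)q$, and the side conditions of the lemma hold with $\Delta=2\Delta_0$. Put $\tau_0=q+t$.

Given a perfect matching, take $v_2a_\theta$ and $b_\theta v_3$ for the triples in it, and $a_\theta b_\theta$ for the other triples. These $\tau_0$ links cover $T$.

Conversely, consider a cover with $\tau_0+j$ links. The tree has $2\tau_0$ leaves, each of which meets a link of the cover. So at most $2j$ leaves meet two or more. For each $v_1\in V_1$, the edge from the root to $v_1$ is covered, so we can choose a triple $\theta=(v_1,v_2,v_3)$ for which $v_2a_\theta$ or $b_\theta v_3$ is in the cover. Discard $\theta$ if one of $v_2,a_\theta,b_\theta,v_3$ meets two or more links of the cover. At most $2j\Delta_0$ triples are discarded. For each remaining triple, both $v_2a_\theta$ and $b_\theta v_3$ are in the cover, so the remaining triples are disjoint. In the second case of Petrank's problem we therefore have $j\ge\delta_0q/(2\Delta_0)\ge\gamma n$, where $\gamma=\delta_0/(2\Delta_0(3+2\Delta_0))$.
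\end{proof}

\section{Deferred proofs for non-adaptive MST-ID}

\begin{proof}[Proof of Lemma~\ref{lem:concave}]
Write $R=R(y)$. For any set function $h$, direct differentiation gives
\[
\frac{\partial}{\partial y_e}\Ex[h(R)]=\Ex[h(R+e)-h(R)].
\]
Taking $h=r$ gives the formula for the partial derivatives. Applying the identity twice shows that the Hessian is the expectation of the matrix with entries
\[
r(R+e+f)-r(R+e)-r(R+f)+r(R).
\]
Such an entry is $-1$ if $e$ and $f$ are equal or parallel non-loops after $R$ is contracted, and it is $0$ otherwise. The matrix is thus the negative of a block-diagonal matrix whose non-zero blocks are all-ones matrices. So it is negative semidefinite.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sprinkle}]
We use induction on the size of the ground set. The empty case is trivial. Fix an element $e$ and let $p=\exp(-y_e)$. Then $e$ is absent from $R(y)$ with probability $p$, and from $R(2y)$ with probability $p^2$.

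On the remaining elements, define $\cA_0=\{W:W\in\cA\}$ and $\cA_1=\{W:W+e\in\cA\}$. Let $a_0\le a_1$ be their probabilities under $R(y)$, and let $d_0,d_1$ be their distance functions. We may assume $a_1>0$, and we put $s=1-a_0/a_1$. For $e\notin W$, we have $d(W+e)\le d_1(W)$ and $d(W)\le\min\{d_0(W),d_1(W)+1\}$. By induction,
\[
\Ex\big[2^{d(R(2y))}\big]\cdot\Pr[R(y)\in\cA]\ \le\ \Big(1-p^2+p^2\min\Big\{\frac1{1-s},\,2\Big\}\Big)(1-ps).
\]
The right side is non-increasing in $s$ for $s\ge\frac12$, so we may assume $s\le\frac12$. It then equals
\[
\Big(1+\frac{p^2s}{1-s}\Big)(1-ps)\ =\ 1-\frac{ps(1-p)\big(1-s(1+p)\big)}{1-s}\ \le\ 1 . \qedhere
\]
\end{proof}

\end{document}
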